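\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\LT}{\mathfrak{L}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\on}{\theta^{\mathrm{on}}}
\newcommand{\out}{\theta^{\mathrm{out}}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}

\begin{document}

\title[Parabolic projective functors in all types]
{Parabolic projective functors in all types\\ and Stroppel's conjecture}
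\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stroppel conjectured that a projective functor on the principal block of parabolic
category $\cO$ is determined by its action on the Grothendieck group. Kildetoft and
Mazorchuk proved this in type $A$. We show that the conjecture holds for all parabolic
subalgebras of a simple Lie algebra exactly in types $A_n$, $B_2$, $G_2$ and $D_4$, and
we list, in every type, the maximal parabolic subalgebras for which it holds. The proof
rests on a classification of parabolic projective functors in arbitrary type in terms of
a graph computed from Kazhdan-Lusztig polynomials.
\end{abstract}

\maketitle

\section{Introduction and description of the results}

Let $\g$ be a semi-simple complex Lie algebra with a Borel subalgebra $\mathfrak{b}$ and
Weyl group $W$. By \cite{BG}, the indecomposable projective functors $\theta_x$ on the
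principal block $\cO_0$ of category $\cO$ are indexed by $x\in W$. They preserve the
subcategory $\cO_0^{\p}$ attached in \cite{RC} to a parabolic subalgebra
$\p\supseteq\mathfrak{b}$. A {\em projective functor on $\cO_0^{\p}$} is a direct summand
of the restriction of a projective functor on $\cO_0$. We study the following two
properties of the pair $(\g,\p)$.
\begin{itemize}
\item[(Ind)] Every $\theta_x$ restricts to an indecomposable functor on $\cO_0^{\p}$ or to zero.
\item[(Gr)] Two projective functors on $\cO_0^{\p}$ which induce the same operator on the
Grothendieck group are isomorphic.
\end{itemize}

Both hold for $\p=\mathfrak{b}$ by \cite{BG}. In her work on tangle invariants, Stroppel
proved both for maximal $\p$ in type $A$, see \cite[Theorems~5.1 and~5.7]{St}, and observed
that (Ind) can fail in other types, see \cite[Example~3.7(c)]{St}. Her
\cite[Conjecture~3.3]{St}, which we take in the form recorded in \cite{KM}, says that (Gr)
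always holds. Kildetoft and Mazorchuk \cite[Theorem~1]{KM} established (Ind) and (Gr) for
every $\p$ in type $A$. We determine exactly to which Lie algebras their theorem extends.

\begin{theorem}\label{thm1}
Let $\g$ be simple.
\begin{enumerate}[$($i$)$]
\item\label{t1} {\rm(Ind)} holds for all $\p$ if and only if $\g$ is of type $A_n$.
\item\label{t2} {\rm(Gr)} holds for all $\p$ if and only if $\g$ is of type $A_n$, $B_2$,
$G_2$ or $D_4$.
\item\label{t3} Let $\p$ be the maximal parabolic subalgebra attached to a node of the
Dynkin diagram, with fundamental weight $\omega$. Then {\rm(Gr)} holds precisely in the
following cases:
\begin{itemize}
\item $\g$ is of type $A_n$ or $G_2$;
\item $\g$ is of type $B_n$ or $C_n$ and the node is an end node;
\item $\g$ is of type $D_n$ or $E_n$ and $\omega$ is minuscule or is the highest root.
\end{itemize}
\end{enumerate}
\end{theorem}

Thus Stroppel's conjecture is false, the smallest counterexamples being in rank three.
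Using the graded Grothendieck group does not repair it, see Proposition~\ref{propGr}.

We deduce Theorem~\ref{thm1} from a classification which is valid for all pairs $(\g,\p)$.
Let $W^{\p}\subseteq W$ index the simple modules $L(y)$ in $\cO_0^{\p}$. For $y\in W$ put
$Q(y):=\theta_yL(d)$, where $d$ is the Duflo involution in the right cell of $y$. For a
two-sided cell $\bJ$ which meets $W^{\p}$, let $\Gamma_{\bJ}$ be the graph on
$\bJ\cap W^{\p}$ in which $y$ and $z$ are joined if
\[
\Ext^{\bullet}_{\cO_0^{\p}}(Q(y),L(z))\neq 0 .
\]
We will see that this condition is symmetric and can be read off from Kazhdan-Lusztig
polynomials. Let $\cC_{\bJ}$ be Lusztig's multifusion category, whose simple objects are
the $\theta_x$ with $x\in\bJ$. Let $\cM_{\bJ}$ be its full additive subcategory given by
the vertices of $\Gamma_{\bJ}$, and $\cK_{\bJ}$ the one given by those connected components
of $\Gamma_{\bJ}$ which contain a Duflo involution.

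\begin{theorem}\label{thm2}
Let $\g$ and $\p$ be arbitrary. Each $\cK_{\bJ}$ is a multifusion category which acts on
$\cM_{\bJ}$ by left multiplication. Isomorphism classes of indecomposable projective
functors on $\cO_0^{\p}$ are in bijection with
\[
\coprod_{\bJ\cap W^{\p}\neq\varnothing}\mathrm{Irr}\,\End_{\cK_{\bJ}}(\cM_{\bJ}),
\]
that is, with simple $\cK_{\bJ}$-module endofunctors of the $\cM_{\bJ}$. For $x\in\bJ$, the
restriction of $\theta_x$ is zero if $\bJ\cap W^{\p}=\varnothing$, and otherwise decomposes
in the same way as the module functor ${-}\otimes\theta_x$.
\end{theorem}

This gives numerical criteria for (Ind) and (Gr) for every pair $(\g,\p)$, see
Propositions~\ref{propInd} and~\ref{propGr}. It also covers singular integral blocks, see
Subsection~\ref{sing}.

The argument does not use the results of \cite{KM}. It builds on three ideas from
elsewhere. Mazorchuk \cite[Theorem~16]{Ma} represented $\theta_xL(y)$ by a linear complex
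of tilting modules in $\cO_0$. Ko, Mazorchuk and Mr{\dj}en \cite[Lemma~5.1]{KMM} deduced
that the endomorphism algebra of this module is non-negatively graded. Finally, passing to
extreme degrees in order to obtain module categories over $\cC_{\bJ}$ is the method of
Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang \cite{MMMTZ}. Our key step,
Proposition~\ref{propext}, reconstructs natural transformations on all of $\cO_0^{\p}$
from their values on the simple modules in one two-sided cell.

Sections~\ref{s2} and~\ref{s3} contain background on category $\cO$ and on multifusion
categories. We prove Theorem~\ref{thm2} in Section~\ref{s4} and Theorem~\ref{thm1} in
Section~\ref{s5}. Section~\ref{s6} records two questions which remain open.

\section{Preliminaries from Lie theory}\label{s2}

\subsection{Graded parabolic category $\cO$}

Let $S$ be the set of simple reflections, $l$ the length function and $w_0$ the longest
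element of $W$. Let $I\subseteq S$ correspond to $\p$ and let $w_I$ be the longest element
of $W_I$. Then $W^{\p}$ consists of the elements with no left descent in $I$. Its longest
element is $w_{\p}:=w_Iw_0$.

We regard $\cO_0$ and $\cO_0^{\p}$ as module categories over Koszul algebras, see
\cite{BGS}. The module $L(y)\sh{k}$ is concentrated in degree $-k$. We write $P^{\p}(y)$
for the projective cover of $L(y)$ in $\cO_0^{\p}$ and $\star$ for the simple preserving
duality. Morphism spaces in the bounded derived category $\mathcal{D}$ of graded
$\cO_0^{\p}$ are denoted by $\hom$, and we set
\[
M\{i\}:=M\sh{-i}[i].
\]

\subsection{Kazhdan-Lusztig combinatorics}\label{KL}

Write $\underline{H}_x\underline{H}_y=\sum_z h_{x,y,z}\underline{H}_z$ for the product in
the Kazhdan-Lusztig basis \cite{KL}, and let $p_w\in\mathbb{Z}[v]$ be the coefficient of
$H_e$ in $\underline{H}_w$. The preorders $\leq_L$, $\leq_R$, $\leq_J$ have $e$ as their
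minimum, so that $W^{\p}=\{y\mid y\leq_Rw_{\p}\}$. Multiplication by $w_0$ reverses them,
and inversion preserves each two-sided cell. We use the following properties of Lusztig's
function $\ba$, see \cite[Chapters~13--15 and~18]{Lu3}.
\begin{enumerate}[(K1)]
\item The Laurent polynomial $h_{x,y,z}$ is invariant under $v\mapsto v^{-1}$ and has
degree at most $\ba(z)$. Equality forces $x\sim_Jy\sim_Jz$.
\item If $x<_Jy$, then $\ba(x)<\ba(y)$. If $x\leq_Ry$ and $x\sim_Jy$, then $x\sim_Ry$.
\item The polynomial $p_w$ is divisible by $v^{\ba(w)}$. The coefficient of $v^{\ba(w)}$
is $1$ if $w$ is a Duflo involution and $0$ otherwise.
\end{enumerate}
The coefficient of $v^{\ba(z)}$ in $h_{x,y,z}$ is the coefficient of $t_z$ in the product
$t_xt_y$ of the {\em asymptotic ring}. We have $t_xt_y\neq0$ if and only if
$x\sim_Ly^{-1}$, and each $t_z$ which occurs satisfies $z\sim_Rx$ and $z\sim_Ly$.

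In Section~\ref{s5} we also use the standard description of cell modules and of families
of irreducible $W$-modules, see \cite[Chapters~4, 5 and~12]{Lu1} and \cite{Lu2}. We
normalize cell modules so that $[\{e\}]$ is trivial. Then the following holds.
\begin{itemize}
\item The modules of the right cells in $W^{\p}$ add up to
$\mathrm{Ind}_{W_I}^W\mathrm{triv}$. The module of the left cell of $w_I$ is the part of
$\mathrm{Ind}_{W_I}^W\mathrm{sign}$ with $\ba$-value $l(w_I)$.
\item For a right cell $\cR$ and a left cell $\cL$, we have
$|\cR\cap\cL|=\dim\mathrm{Hom}_W([\cR],[\cL])$.
\item In a family with one member, cell modules are irreducible. In a family with three
members, each cell module is the sum of the special member and one of the other two.
\end{itemize}

\subsection{Projective functors}\label{proj}

We use the graded lifts of the $\theta_x$ which commute with $\star$, see \cite{St0}. The
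functor $\theta_x$ is biadjoint to $\theta_{x^{-1}}$. With graded multiplicities, we have
\begin{equation}\label{eq1}
\theta_x\theta_y\cong\bigoplus_z\theta_z^{\oplus h_{y,x,z}},\qquad
[\theta_xL(y):L(z)]=h_{z,x^{-1},y}.
\end{equation}
In particular, $\theta_xL(y)$ lives in degrees between $-\ba(y)$ and $\ba(y)$, and its
composition factors $L(z)$ satisfy $z\leq_Ry$. By \cite[Proposition~1]{Ma},
\begin{equation}\label{eq2}
\theta_xL(y)\neq0\quad\text{if and only if}\quad x\leq_Ry^{-1}.
\end{equation}
Projective functors on $\cO_0$ are identified with Soergel bimodules over the coinvariant
algebra \cite{So}. By Soergel's formula for morphism spaces, the natural transformations
$\theta_w\to\mathrm{Id}$ on $\cO_0$ form a free module of graded rank $p_w$ over this algebra.

We need three facts from \cite[Theorem~6, Corollary~9 and Theorem~14]{Ma}.
\begin{itemize}
\item The self-dual module $Q(y)$ has simple top $L(y)\sh{\ba(y)}$.
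\item If $y\sim_Rw_{\p}$, then $Q(y)$ is projective in $\cO_0^{\p}$.
\item The classes of the $Q(y)$ in the ungraded Grothendieck group are linearly independent.
\end{itemize}

\subsection{Koszul-Ringel duality}\label{KR}

Put $T_u:=\theta_uL(w_{\p})$ for $u\in W$. The non-zero $T_u$ are the indecomposable
tilting modules in $\cO_0^{\p}$; the one with highest weight $w\cdot0$ has $u=w_0w_Iw$.

Let $\lambda$ be a dominant integral weight with dot-stabilizer $W_I$. Let
$\on:\cO_0\to\cO_\lambda$ and $\out:\cO_\lambda\to\cO_0$ be the translation functors.
Recall that $\on\out$ is a direct sum of $|W_I|$ copies of the identity. There is a
triangulated equivalence $\kappa$ from $\mathcal{D}$ to the bounded derived category of
graded $\cO_\lambda$ such that
\[
\kappa(M\sh{k}[i])\cong\kappa(M)\sh{-k}[i+k].
\]
It takes the $L(y)$ to the indecomposable tilting modules and the non-zero $T_u$ to the
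simple modules. Forgetting the grading, we have
\begin{equation}\label{eq3}
\kappa T_u\cong\on L(u^{-1}w_0),\qquad \out\kappa L(y)\cong\theta_{w_0y^{-1}}L(w_0).
\end{equation}
See \cite[Proposition~6.9 and Corollary~9.10]{CM1} and the summary in
\cite[Section~2]{CM2}. Our $\kappa$ is their Koszul-Ringel duality composed with $\star$.

Let $\LT\subseteq\mathcal{D}$ be the preimage under $\kappa$ of the category of graded
modules. It is the heart of a bounded $t$-structure, it is stable under $\star$, and its
simple objects are the non-zero $T_u\{i\}$. In particular,
\begin{equation}\label{eq4}
\hom(M,N\sh{k}[i])=0\qquad\text{for } M,N\in\LT\text{ and } i+k<0.
\end{equation}

\section{Preliminaries on multifusion categories}\label{s3}

\subsection{Lusztig's category}\label{asy}

Fix a two-sided cell $\bJ$ and put $a:=\ba(\bJ)$. The objects of $\cC=\cC_{\bJ}$ are the
finite direct sums of unshifted $\theta_x$ with $x\in\bJ$. Its morphisms are the natural
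transformations of degree zero on $\cO_0$.

Let $\theta,\theta'\in\cC$. Modulo the ideal generated by the $\theta_w$ with
$w\not\leq_J\bJ$, we have $\theta'\theta\cong\bigoplus_{|k|\leq a}\psi_k\sh{k}$ with
$\psi_k\in\cC$. There are no morphisms of negative degree between objects of $\cC$, so
$\psi_a\sh{a}$ is a canonical subobject. One sets $\theta\otimes\theta':=\psi_a$. The
associator identifies both bracketings of a triple product with the summand of shift $3a$
in the triple composition.

This makes $\cC$ an indecomposable multifusion category, see \cite[18.15--18.19]{Lu3} and
\cite[Theorem~5.2]{EW}. Its unit $\one$ is the sum of the $\theta_d$ over the Duflo
involutions $d\in\bJ$, the dual of $\theta_x$ is $\theta_{x^{-1}}$, and
$\theta_x\otimes\theta_y$ has class $t_xt_y$.

\subsection{Module functors}\label{mod}

We refer to \cite[Chapter~7]{EGNO} for module categories. Since $\cC$ is rigid, the
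structure morphisms of a lax $\cC$-module functor are invertible, see
\cite[Section~2]{DSS}.

Let $\one'$ be a non-zero summand of $\one$. Put $\cM:=\one'\otimes\cC$ and
$\cC':=\one'\otimes\cC\otimes\one'$. Left multiplication identifies $\cC'$ with the category
of right $\cC$-module endofunctors of $\cM$. Right multiplication identifies $\cC$ with the
category of left $\cC'$-module endofunctors of $\cM$.

Let $\cK\subseteq\cC'$ be a full multifusion subcategory containing $\one'$. The module
endofunctors of a finite semi-simple $\cK$-module category form a multifusion category, by
\cite[Theorem~2.18]{ENO}. The next lemma is a case of \cite[Theorem~7.17.4]{EGNO}.

\begin{lemma}\label{lemdom}
Every $\Phi\in\End_{\cK}(\cM)$ is a summand of ${-}\otimes\theta$ for some $\theta\in\cC$.
\end{lemma}

\begin{proof}
By adjunction and semi-simplicity, $\Phi$ is a summand of the induced module functor
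$\bigoplus_{k\in\mathrm{Irr}\,\cK}k\otimes\Phi(k^*\otimes{-})$. The latter is a
$\cK$-module summand of the same sum taken over $\mathrm{Irr}\,\cC'$, and this larger sum
is a $\cC'$-module functor.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{s4}

We fix $\bJ$ and write $a:=\ba(\bJ)$ and $X:=\bJ\cap W^{\p}$. The subscript $\bJ$ is
usually omitted. By $\Nat(\theta,\theta')$ we denote the graded space of natural
transformations between the {\em restrictions to $\cO_0^{\p}$}. Its elements of degree $k$
are the transformations $\theta\to\theta'\sh{k}$ on graded modules which commute with
shifts. As the functors are exact, these extend to $\mathcal{D}$.

\subsection{Translated simple modules as objects of $\LT$}

\begin{lemma}\label{lemT}
Let $y\in W^{\p}$ and let $g:L(y)\to T_u\sh{k}[i]$ be non-zero. Then $i+k\geq\ba(u)$. If
equality holds, there are $z\in W^{\p}$ with $z\sim_Ju$, an integer $j$ and a morphism
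$b:L(z)\{j\}\to L(y)$ such that $gb\neq0$.
\end{lemma}

\begin{proof}
We apply $\kappa$ and forget the grading. This is harmless, since $b$ can be replaced by a
suitable homogeneous component at the end.

Put $u':=u^{-1}w_0$. Let $\mathcal{S}$ be the Serre subcategory of $\cO_0$ generated by the
$L(x)$ with $x\leq_Ru'$. It is stable under projective functors. As $L(w_0)$ is a Verma
module, the Kazhdan-Lusztig theorem gives
$\sum_n\dim\Ext^n(L(w_0),L(x))v^n=p_{w_0x}$. For $x\leq_Ru'$ we have
$\ba(w_0x)\geq\ba(u)$. Hence (K3) yields
\begin{equation}\label{eq5}
\Ext^n_{\cO_0}(L(w_0),N)=0\qquad\text{for }N\in\mathcal{S}\text{ and }n<\ba(u).
\end{equation}
By \eqref{eq3}, $\kappa L(y)$ is a summand of $\Phi L(w_0)$, where
$\Phi:=\on\theta_{w_0y^{-1}}$. Let $\Phi^*$ be the adjoint of $\Phi$ and put
$N:=\Phi^*\on L(u')\in\mathcal{S}$. Then $g$ gives a non-zero element of
$\Ext^{i+k}(L(w_0),N)$, which proves the inequality.

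Suppose $i+k=\ba(u)$. The module $N$ is the image of $L(u')$ under a projective functor.
By adjunction, each $L(x)$ in its socle satisfies $u'\leq_Rx$, and hence $x\sim_Ru'$. By
\eqref{eq2}, the self-adjoint functor $\Psi:=\bigoplus_{x\sim_Ju'}\theta_x$ kills no simple
submodule of $N$. So the adjunction morphism $N\to\Psi^2N$ is injective. By \eqref{eq5},
applied to its cokernel, it induces an injection on $\Ext^{\ba(u)}(L(w_0),{-})$.

Under adjunction, this injection is precomposition with a morphism
$\Psi^2L(w_0)\to L(w_0)$. Thus $g$ has non-zero composition with some morphism from the
tilting module $\Phi\Psi^2L(w_0)$ to $\kappa L(y)$. Choose an indecomposable summand
$\kappa L(z)$ of that tilting module on which the composition is non-zero.

It remains to locate $z$. Put $x:=w_0z^{-1}$. By \eqref{eq3}, $\theta_xL(w_0)$ is a summand
of $\out\Phi\Psi^2L(w_0)$, so $x\geq_Ju'$. Moreover,
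\[
\Ext^{\bullet}(\theta_xL(w_0),L(u'))\cong\Ext^{\bullet}(\kappa L(z),\kappa T_u)\neq0,
\]
so $x\leq_Ju'$ by \eqref{eq2}. Therefore $zw_0\sim_Ju^{-1}w_0$, which gives $z\sim_Ju$.
\end{proof}

Let $\mathcal{E}$ be the full additive subcategory of $\mathcal{D}$ generated by the
$L(z)\{j\}$ with $z\in X$ and $j\in\mathbb{Z}$. For $y\in W^{\p}$, consider the evaluation
morphism
\[
\alpha_y:\ Y_y:=\bigoplus_{z\in X,\ j\in\mathbb{Z}}L(z)\{j\}\otimes\hom(L(z)\{j\},L(y))
\longrightarrow L(y).
\]
Every morphism from an object of $\mathcal{E}$ to $L(y)$ factors through $\alpha_y$. Let
$\beta_y:L(y)\to Y_y^{\star}$ be the dual morphism.

\begin{lemma}\label{lemheart}
Let $x\in\bJ$ and $y,z\in W^{\p}$.
\begin{enumerate}[$($a$)$]
\item The module $\theta_xL(y)$ belongs to $\LT$. Its composition factors $T_u\{i\}$ in
$\LT$ satisfy $u\geq_Jx$, and those in its top or socle satisfy $u\in\bJ$.
\item We have $\hom(\theta_xL(y),L(z)\sh{k}[i])=0$ if $i+k<a$.
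\item In $\LT$, the morphism $\theta_x(\alpha_y)$ is epic and $\theta_x(\beta_y)$ is monic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f:\theta_xL(y)\to T_w\sh{k}[i]$ be non-zero. Its adjoint has a non-zero component
$g:L(y)\to T_u\sh{j+k}[i]$, where $v^j$ occurs in $h_{w,x^{-1},u}$. Lemma~\ref{lemT} and
(K1) give
\[
i+k+j\geq\ba(u)\geq j.
\]
Hence $i+k\geq0$. If $i+k=0$, then $j=\ba(u)$, and so $u,w\in\bJ$. Together with the dual
statement, this shows that $\theta_xL(y)$ lies in $\LT$ and has the required top and socle.

Represent $L(y)$ by a bounded complex of tilting modules. After applying $\theta_x$, the
complex involves only the $T_u$ with $u\geq_Jx$. This completes (a). Claim (b) follows
from (a) and the dual of the inequality in Lemma~\ref{lemT}.

If $\theta_x(\alpha_y)$ is not epic, there is $f$ as above with $i+k=0$ and
$f\theta_x(\alpha_y)=0$. Then $g\alpha_y=0$, which contradicts the second claim of
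Lemma~\ref{lemT}. The claim about $\beta_y$ is dual.
\end{proof}

If $X=\varnothing$, then (c) shows that $\theta_x$ restricts to zero for all $x\in\bJ$.
From now on we assume $X\neq\varnothing$.

\subsection{Natural transformations of degree zero}

Let $\theta,\theta'\in\cC$ and $Z\subseteq W^{\p}$. Call a family
$\eta_y\in\hom(\theta L(y),\theta'L(y))$, where $y\in Z$, {\em compatible} if
\[
\eta_z\{i\}\circ\theta(b)=\theta'(b)\circ\eta_y\qquad
\text{for all } y,z\in Z\text{ and all }b:L(y)\to L(z)\{i\}.
\]
We extend such a family to direct sums of shifts of the $L(y)$ in the obvious way.

\begin{proposition}\label{propext}
For all $x,x'\in W$, the space $\Nat(\theta_x,\theta_{x'})$ is non-negatively graded, and
its degree zero part vanishes unless $x\sim_Jx'$. For $\theta,\theta'\in\cC$, evaluation at
simple modules is a bijection from $\Nat(\theta,\theta')_0$ to the space of compatible
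families indexed by $X$.
\end{proposition}

\begin{proof}
Filter each graded module $M$ by the submodules $M_{\geq j}$. The layers $M_j$ are
semi-simple. If $\theta$ and $\theta'$ are any direct sums of unshifted indecomposable
projective functors, then Lemma~\ref{lemheart}(a) and \eqref{eq4} give
\begin{equation}\label{eq6}
\hom(\theta M_j,\theta'N_{j'}\sh{k}[i])=0\qquad\text{if } i+k<j'-j.
\end{equation}
A natural transformation respects the induced filtrations of $\theta M$ and $\theta'M$. By
\eqref{eq6}, it vanishes if its degree is negative, and in degree zero it is determined by
its values on simple modules. Consider the image in $\LT$ of a non-zero morphism
$\theta_xL(y)\to\theta_{x'}L(y)$. By Lemma~\ref{lemheart}(a), its top gives $x\geq_Jx'$ and
its socle gives $x'\geq_Jx$. This proves the first assertion.

Now let $\theta,\theta'\in\cC$ and let $\eta$ be a compatible family indexed by $X$. We
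first extend it to $W^{\p}$. The morphism $\beta_y\alpha_y$ belongs to $\mathcal{E}$, so
\[
\theta'(\beta_y)\theta'(\alpha_y)\eta_{Y_y}=\eta_{Y_y^{\star}}\theta(\beta_y)\theta(\alpha_y).
\]
Since $\theta'(\beta_y)$ is monic, $\theta'(\alpha_y)\eta_{Y_y}$ kills the kernel of the
epimorphism $\theta(\alpha_y)$. So there is a unique $\eta_y$ with
$\eta_y\theta(\alpha_y)=\theta'(\alpha_y)\eta_{Y_y}$. For $y\in X$ it is the given one. For
$b:L(y)\to L(z)\{i\}$, the morphism $b\alpha_y$ factors through $\alpha_z\{i\}$. Hence the
compatibility equation for $b$ holds after composition with $\theta(\alpha_y)$, and
therefore it holds. Thus $\eta$ has a unique compatible extension to $W^{\p}$.

Next we construct, for each graded module $M$, a filtered map
$\eta_M:\theta M\to\theta'M$ which induces $\eta$ on the layers. We use induction on the
number of degrees and may assume $M=M_{\geq0}$. Let $\xi\in\hom(M_0,M_{\geq1}[1])$ be the
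class of $M$. The map $\eta_M$ exists provided that
\[
\eta_{M_{\geq1}}[1]\circ\theta(\xi)=\theta'(\xi)\circ\eta_{M_0}
\quad\text{in}\quad\hom(\theta M_0,\theta'M_{\geq1}[1]).
\]
By \eqref{eq6}, we have $\hom(\theta M_0,\theta'M_{\geq2}[1])=0$. So the equation can be
checked in $\hom(\theta M_0,\theta'M_1[1])$, where it is a compatibility equation with $i=1$.

Finally, for $f:M\to N$, the map $\theta'(f)\eta_M-\eta_N\theta(f)$ is filtered and is zero
on the layers. It vanishes by \eqref{eq6}. Hence the $\eta_M$ are uniquely determined and
form a natural transformation.
\end{proof}

\subsection{A module category}

Let $\cM$ be the category of finite direct sums of the graded modules $Q(y)$ with $y\in X$.
The degree $-a$ part of $Q(y)$ is simple and generates it. So $\cM$ is semi-simple, with
simple objects $Q(y)$. By Lemma~\ref{lemheart}(a), we have $\cM\subseteq\LT$. Let $\cH$ be
the category with the same objects and with morphism spaces
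$\bigoplus_{i\geq0}\hom(Q,Q'\{i\})$.

For $Q\in\cM$ and $\theta\in\cC$, Formulae \eqref{eq1} and \eqref{eq2} give
\begin{equation}\label{eq7}
\theta Q\cong\bigoplus_{|k|\leq a}Q^k\sh{k},\qquad Q^k\in\cM,\quad Q^{-k}\cong Q^k.
\end{equation}
The summand $Q^a\sh{a}$ is the submodule generated in degree $-2a$. We put
$Q\otimes\theta:=Q^a$. Thus $Q(y)\otimes\theta_x$ decomposes according to $t_yt_x$. By
\eqref{eq4}, for each $f:Q\to Q'\{i\}$ the morphism $\theta(f)$ restricts uniquely to
$f\otimes\theta:Q\otimes\theta\to(Q'\otimes\theta)\{i\}$.

\begin{lemma}\label{lemtop}
Let $\pi:Q\to L\sh{a}$ be the projection of $Q\in\cM$ onto its top. For $\theta\in\cC$, the
map $\theta(\pi)$ restricts to an isomorphism $Q\otimes\theta\to\theta L$.
\end{lemma}

\begin{proof}
The module $\theta(\ker\pi)$ lives in degrees greater than $-2a$. Hence the restriction is
bijective in the lowest degree, which is $-a$ after the shift. By Lemma~\ref{lemheart}(b),
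$\theta L$ is generated in degree $-a$, so the restriction is surjective. Both modules are
self-dual, so it is also bijective in degree $a$. The socle of $Q\otimes\theta$ lies in
degree $a$, and injectivity follows.
\end{proof}

For each Duflo involution $d\in\bJ$, choose a non-zero transformation
$\theta_d\to\mathrm{Id}\sh{a}$ on $\cO_0$. By Subsection~\ref{proj} and (K3), it exists and
is unique up to a scalar. Let $\varepsilon:\one\to\mathrm{Id}\sh{a}$ be the sum of these.

We claim that $\varepsilon$ is non-zero on $L(y)$ for each $y\in X$. Indeed, for
$\Psi:=\bigoplus_{x\in\bJ}\theta_x$, the counit $\Psi^2\to\mathrm{Id}$ is non-zero on
$L(y)$. So is one of its components $\theta_u\sh{k}\to\mathrm{Id}$. Here $u\in\bJ$ by
\eqref{eq2}, and $k\geq-a$ by (K1). By (K3), $u$ is a Duflo involution and $k=-a$, which
proves the claim. Together with Lemma~\ref{lemtop}, this shows that
$\one L(y)\cong Q(y)$ and that $\varepsilon_{L(y)}$ is the projection onto the top.

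\begin{lemma}\label{lemmod}
The operation $\otimes$ makes $\cH$ and $\cM$ into right $\cC$-module categories. Moreover,
$\cM\simeq\one'\otimes\cC$, where $\one'$ is the sum of the $\theta_d$ over the Duflo
involutions $d\in X$, and $Q(y)$ corresponds to $\theta_y$.
\end{lemma}

\begin{proof}
After a shift by $3a$, both $(Q\otimes\theta)\otimes\theta'$ and
$Q\otimes(\theta\otimes\theta')$ are the direct summand of $\theta'\theta Q$ generated in
degree $-3a$. This identification is natural on $\cH$, since both actions on a morphism
$f$ are restrictions of $\theta'\theta(f)$. The pentagon commutes, because all its vertices
are identified in this way with the summand of $\theta''\theta'\theta Q$ generated in
degree $-4a$.

The transformation $\varepsilon$ restricts to maps $Q\otimes\one\to Q$ which are natural on
$\cH$. For $Q=Q(y)$, this map is non-zero by Lemma~\ref{lemtop} and the claim above, so it
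is invertible. This gives the unit constraint.

Finally, let $Q$ be the sum of the $Q(d)$ over the Duflo involutions $d\in X$. The module
functor $\theta\mapsto Q\otimes\theta$ sends $\theta_y$ to $Q(y)$ for each $y\in X$. As $X$
is a union of right cells, these $\theta_y$ are the simple objects of $\one'\otimes\cC$.
\end{proof}

Thus $\cM$ is the category $\cM_{\bJ}$ of the introduction. As in Subsection~\ref{mod}, put
$\cC':=\one'\otimes\cC\otimes\one'$. Its simple objects are indexed by $X\cap X^{-1}$.

\subsection{The graph $\Gamma$}

\begin{lemma}\label{lemgraph}
Let $y,z\in X$.
\begin{enumerate}[$($a$)$]
\item The $i$-th term of the minimal projective resolution of $Q(y)$ in $\cO_0^{\p}$ is
generated in degree $i-a$.
\item We have $\hom(Q(y),Q(z)\{i\})\cong\Ext^i_{\cO_0^{\p}}(Q(y),L(z))$.
\item If $y\not\sim_Rz$ and the Kazhdan-Lusztig coefficient $\mu(y,z)$ is non-zero, then
$y$ and $z$ are joined in $\Gamma$.
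\end{enumerate}
\end{lemma}

\begin{proof}
The $i$-th term is generated in degrees at least $i-a$ by positivity of the grading, and
at most $i-a$ by Lemma~\ref{lemheart}(b). This is (a).

Since $Q(z)\cong\one L(z)$, the left hand side of (b) is $\hom(\one Q(y),L(z)\{i\})$.
Decompose $\one Q(y)$ as in \eqref{eq7}. By (a), only the summand $Q(y)\sh{-a}$ contributes,
and it contributes the whole right hand side.

In (c), $L(z)$ is not a composition factor of $Q(y)$, by (K2). Hence the non-zero space
$\Ext^1(L(y),L(z))$ embeds into $\Ext^1(Q(y),L(z))$.
\end{proof}

By (b) and duality, the relation which defines $\Gamma$ is symmetric. By (a), $y$ and $z$
are joined if and only if $[P^{\p}(z)]$ occurs when $[Q(y)]$ is expanded in the basis of
projective modules in the graded Grothendieck group. All these classes are given by
Kazhdan-Lusztig polynomials. In particular, $\Gamma$ depends only on $(W,S,I)$.

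\subsection{Completion of the proof}

As $\cM$ is semi-simple, there are endofunctors $E^i$ of $\cM$ with
\[
\hom(Q,Q'\{i\})\cong\hom(Q,E^iQ').
\]
Applying ${-}\otimes\theta$ to the universal morphism $E^iQ'\to Q'\{i\}$ gives a morphism
$(E^iQ')\otimes\theta\to E^i(Q'\otimes\theta)$. By Lemma~\ref{lemmod}, these morphisms make
$E^i$ a lax module functor. By Subsection~\ref{mod}, $E^i$ is therefore left multiplication
by an object of $\cC'$, which we also call $E^i$. By Lemma~\ref{lemgraph}(b), $y$ and $z$
are joined if and only if $Q(y)$ is a summand of some $E^i\otimes Q(z)$.

It follows that $\cK$ is the closure of $\one'$ and the $E^i$ under tensor products, direct
sums and summands. It is also closed under duals. Indeed, let $y$ lie in the component of
a Duflo involution $d$. By symmetry of $\Gamma$, there is $\theta_{y'}\in\cK$ such that
$\theta_d$ is a summand of $\theta_{y'}\otimes\theta_y$, and this forces $y'=y^{-1}$. So
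$\cK$ is a multifusion subcategory of $\cC'$. The components of $\Gamma$ correspond to the
indecomposable $\cK$-module summands of $\cM$, and each of them lies in one left cell.

Let $\zeta:{-}\otimes\theta\to{-}\otimes\theta'$ be a natural transformation on $\cM$. It
is natural on $\cH$ if and only if it commutes with the universal morphisms
$E^i\otimes Q\to Q\{i\}$. This means that
$\zeta_{E^i\otimes Q}=\mathrm{id}_{E^i}\otimes\zeta_Q$ for all $i$ and $Q$. The objects of
$\cC'$ with which $\zeta$ commutes in this sense are closed under tensor products, direct
sums and summands. Hence $\zeta$ is natural on $\cH$ if and only if it is a morphism of
$\cK$-module functors.

Each $\eta\in\Nat(\theta,\theta')_0$ restricts to maps
$\overline{\eta}_Q:Q\otimes\theta\to Q\otimes\theta'$, which are natural on $\cH$. We claim
that the resulting map
\begin{equation}\label{eq8}
\Nat(\theta,\theta')_0\longrightarrow
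\mathrm{Hom}_{\End_{\cK}(\cM)}({-}\otimes\theta,\,{-}\otimes\theta')
\end{equation}
is bijective. For $y\in X$, Lemma~\ref{lemtop}, applied to $\varepsilon_{L(y)}$, gives an
isomorphism
\begin{equation}\label{eq9}
(\one L(y))\otimes\theta\cong\theta L(y).
\end{equation}
It identifies $\overline{\eta}_{\one L(y)}$ with $\eta_{L(y)}$. So \eqref{eq8} is injective
by Proposition~\ref{propext}. By naturality of $\varepsilon$, it also identifies
$\one(b)\otimes\theta$ with $\theta(b)$ for each $b:L(y)\to L(z)\{i\}$. Thus any $\zeta$
which is natural on $\cH$ gives a compatible family indexed by $X$. By
Proposition~\ref{propext}, this family comes from some $\eta$, and then
$\overline{\eta}=\zeta$. This proves the claim.

Now put $\Theta:=\bigoplus_{x\in W}\theta_x$. The finite dimensional algebra
$\Nat(\Theta,\Theta)$ is non-negatively graded. By Proposition~\ref{propext} and
\eqref{eq8}, its degree zero part is the product, over all $\bJ$ meeting $W^{\p}$, of the
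endomorphism algebras of the module functors ${-}\otimes\bigoplus_{x\in\bJ}\theta_x$. This
product is semi-simple, so it is the quotient of $\Nat(\Theta,\Theta)$ by its radical.
Together with Lemma~\ref{lemdom}, this proves Theorem~\ref{thm2}. \qed

In particular, every indecomposable projective functor $F$ on $\cO_0^{\p}$ is gradable and
belongs to a unique cell $\bJ$. If $\overline{F}$ is the corresponding module functor, then
\eqref{eq9} gives
\begin{equation}\label{eq10}
FL(y)\cong\overline{F}Q(y)\qquad\text{for all }y\in\bJ\cap W^{\p}.
\end{equation}

\subsection{Singular blocks}\label{sing}

Let $\lambda$ and $\nu$ now be arbitrary dominant integral weights, with dot-stabilizers
$W_\lambda$ and $W_\nu$. For an indecomposable projective functor
$F:\cO_\lambda\to\cO_\nu$, put $\widehat{F}:=\out_\nu F\on_\lambda$. This functor sends the
dominant Verma module to an indecomposable projective module. So
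$\widehat{F}\cong\theta_w$ for some $w$, and we grade $F$ accordingly.

Let $G$ be another such functor, and restrict all functors to the parabolic subcategories.
Adjunction and the graded decomposition of $\on\out$ give
\[
\dim_v\Nat(\widehat{F},\widehat{G})=
\Big(\sum_{u\in W_\lambda}v^{2l(u)}\Big)\Big(\sum_{u\in W_\nu}v^{2l(u)}\Big)\dim_v\Nat(F,G).
\]
Hence $\Nat(F,G)$ is non-negatively graded, and its natural embedding into
$\Nat(\widehat{F},\widehat{G})$ is bijective in degree zero. Consequently, the restriction
of $F$ decomposes exactly as that of $\theta_w$. Thus Theorem~\ref{thm2} also classifies
projective functors $\cO_\lambda^{\p}\to\cO_\nu^{\p}$. If (Gr) holds for $\cO_0^{\p}$, then
these functors too are determined by the maps they induce on Grothendieck groups.

\section{Proof of Theorem~\ref{thm1}}\label{s5}

\subsection{Criteria for (Ind) and (Gr)}

\begin{proposition}\label{propInd}
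For a Duflo involution $d\in\bJ$ with left cell $\cL$, the indecomposable summands of the
restriction of $\theta_d$ correspond to the components of $\Gamma$ contained in $\cL$.
Moreover, the following are equivalent.
\begin{enumerate}[$($a$)$]
\item Every $\theta_x$ with $x\in\bJ$ has indecomposable restriction.
\item The set $X\cap\cL$ is connected for some left cell $\cL$ whose Duflo involution lies
in $X$.
\item $\cK=\cC'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functor ${-}\otimes\theta_d$ is the projection onto the part of $\cM$ given by
$X\cap\cL$, and the projection onto an indecomposable module summand is simple. This gives
the first claim and (a)$\Rightarrow$(b). Assume (b) and let $y\in X\cap X^{-1}$. Choose
$z\in\cL$ with $z\sim_Ry^{-1}$, and a summand $\theta_{z'}$ of $\theta_y\otimes\theta_z$.
Then $\theta_z,\theta_{z'}\in\cK$, and $\theta_y$ is a summand of
$\theta_{z'}\otimes\theta_{z^{-1}}$. This gives (c). Finally, (c) implies (a) by
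Subsection~\ref{mod}.
\end{proof}

The span of the $t_y$ with $\theta_y\in\cK$ is a semi-simple complex algebra. It acts on
the span $\mathbb{C}X$ of the $t_y$ with $y\in X$. Let $\tau$ be the trace on this algebra
which is $1$ on $t_y$ if $y$ is a Duflo involution and $0$ otherwise. Write
$\tau=\sum_V\chi_V/f_V$, where $V$ runs over the simple modules and $\chi_V$ is the
character of $V$.

\begin{proposition}\label{propGr}
The following are equivalent.
\begin{enumerate}[$($a$)$]
\item {\rm(Gr)} holds.
\item Graded projective functors on $\cO_0^{\p}$ are determined by their action on the
graded Grothendieck group.
\item For each $\bJ$ meeting $W^{\p}$, the Grothendieck ring of $\End_{\cK}(\cM)$ acts
faithfully on $\mathbb{C}X$.
\item For each $\bJ$ meeting $W^{\p}$, the sum $\sum_V[\mathbb{C}X:V]/f_V$ equals the number
of connected components of $\Gamma$.
\end{enumerate}
In particular, {\rm(Gr)} depends only on $(W,S,I)$.
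\end{proposition}

\begin{proof}
Assume (c) and consider a non-zero linear combination of indecomposable projective
functors. Let $\bJ$ be minimal among their cells. Only the terms which belong to $\bJ$ can
act non-trivially on the $L(y)$ with $y\in X$. By \eqref{eq10} and linear independence of
the $[Q(z)]$, the combination acts non-trivially. This proves (a) and (b).

Assume (a) or (b), and let $\mathbb{F}$ be $\mathbb{Q}$ or $\mathbb{Q}(v)$, respectively.
Let $A$ be the split Grothendieck algebra of projective functors on $\cO_0^{\p}$ over
$\mathbb{F}$. Its action in the basis of parabolic Verma modules embeds $A$ into a matrix
algebra. The image is closed under transposition, as the transpose of $F$ is given by
$\star F^*\star$, where $F^*$ is the right adjoint. Since $\mathbb{F}$ is formally real,
$A$ is semi-simple.

Fix $\bJ$. The functors whose cells have $\ba$-value greater than $a$ span an ideal of $A$.
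Let $\iota$ be the identity element of this ideal. The image of $1-\iota$ is killed by all
$\theta_w$ with $\ba(w)>a$. Since $[\theta_{w^{-1}}L(y):L(e)]=\delta_{w,y}$, this image lies
in the span of the $[L(y)]$ with $\ba(y)\leq a$. Let $\xi$ be a combination of functors
belonging to $\bJ$ which kills $\mathbb{C}X$. By \eqref{eq2} and \eqref{eq10}, it kills all
these $[L(y)]$. So $\xi=\xi\iota$ lies in the ideal, which forces $\xi=0$. This proves (c).

It remains to compare (c) and (d) for a fixed $\bJ$. Let $B$ be the complexified
Grothendieck ring of the multifusion category $\End_{\cK}(\cK\oplus\cM)$. It is
semi-simple. Its trace $\tau$, the sum of the coefficients at the simple summands of the
unit, is positive definite. So $\tau=\sum_U\chi_U/f_U$ with all $f_U>0$.

Let $e_1,e_2\in B$ be given by the projections onto $\cK$ and $\cM$. The corner $e_1Be_1$ is
the opposite of the Grothendieck algebra of $\cK$, the corner $e_2Be_2$ is the Grothendieck
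algebra of $\End_{\cK}(\cM)$, and $e_2Be_1=\mathbb{C}X$. Thus the modules $V$ correspond to
the $U$ with $e_1U\neq0$, and then $f_V=f_U$ and $[\mathbb{C}X:V]=\dim e_2U$. The number of
components of $\Gamma$ is $\tau(e_2)=\sum_U\dim(e_2U)/f_U$. Hence (d) says that
$e_2U\neq0$ implies $e_1U\neq0$, and this is (c).
\end{proof}

Call $\bJ$ {\em good} if it satisfies the condition in (c). The cell containing $w_{\p}$ is
called the {\em top} cell.

\begin{lemma}\label{lemgood}
Suppose that $\theta_y\in\cK$ and $y\sim_Ly^{-1}$ imply that $y$ is a Duflo involution.
Then $\bJ$ is good. In particular, the top cell is good, and so is every cell whose family
has one member.
\end{lemma}

\begin{proof}
Under this hypothesis, $\cK$ is a product of categories of matrices of vector spaces. So
all $f_V$ equal $1$, each component of $\Gamma$ spans a simple module, and (d) holds. If the
family has one member, then $|\cL\cap\cL^{-1}|=1$ for each left cell $\cL\subseteq\bJ$. For
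the top cell, $X$ is the right cell of $w_{\p}$ and the $Q(y)$ are projective, so no two
distinct vertices of $\Gamma$ are joined.
\end{proof}

\subsection{A cell in type $D_4$}\label{D4}

In type $D_4$, let $c$ be the central simple reflection and let $s_1,s_2,s_3$ be the others.
Put $\sigma:=s_1s_2s_3$. Only one family has more than one member, and it has three. Its
cell $\bJ_4$ consists of all elements of $\ba$-value $3$. It is stable under multiplication
by the central element $w_0$ and contains eight right cells. The left cell $\cL_\sigma$ of
$\sigma$ has the following ten elements, see e.g.\ \cite[Section~4]{GJ}; here $i\neq j$.
\[
\begin{array}{c|cccccc}
\text{element}&\sigma&c\sigma&s_ic\sigma&s_is_jc\sigma&\sigma c\sigma&c\sigma c\sigma\\ \hline
\text{left descents}&s_1,s_2,s_3&c&s_i,c&s_i,s_j&s_1,s_2,s_3&c
\end{array}
\]
Eight descent sets occur, so the right cells in $\bJ_4$ are distinguished by their left
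descent sets. In particular, $\cL_\sigma\cap\cL_\sigma^{-1}=\{\sigma,\sigma c\sigma\}$.

The coefficient $\mu$ is non-zero between $s_is_jc\sigma$ and each of $s_ic\sigma$,
$\sigma c\sigma$ and $\sigma$. The first two pairs are Bruhat covers. For the third, the
lengths differ by three, and the Kazhdan-Lusztig polynomial equals the type $A_3$
polynomial $P_{s_is_j,\,s_is_jcs_is_j}=1+q$.

\subsection{Proof of Theorem~\ref{thm1}\eqref{t1}}

In type $A$, property (Ind) is \cite[Theorem~1(i)]{KM}. It can also be seen as follows.
Each cell $\bJ$ contains the longest element $d$ of some $W_\lambda$. By
\cite[Theorem~2]{Br}, the category $\cO_\lambda^{\p}$ is indecomposable or zero. By
Subsection~\ref{sing}, applied to $F=\mathrm{Id}$, the same is true for the restriction of
$\theta_d$. So $X\cap\cL$ is connected, where $\cL$ is the left cell of $d$. The $t_y$ with
$y\in X\cap X^{-1}$ act on the span of $X\cap\cL$ as distinct matrix units. Hence
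$\cK=\cC'$, and Proposition~\ref{propInd} applies.

Outside type $A$, there are $I$ and $y\neq w_I$ with $y\sim_Lw_I$ and $y\sim_Rw_I$. If two
simple reflections $s,s'$ are joined by a multiple edge, take $w_I=s$ and $y=ss's$. In
types $D$ and $E$, take $w_I=\sigma$ and $y=\sigma c\sigma$. Then $w_{\p}$ and $yw_0$ are
distinct vertices for the top cell which lie in one left cell. The graph of the top cell
joins no distinct vertices, so (Ind) fails by Proposition~\ref{propInd}. \qed

\subsection{Proof of Theorem~\ref{thm1}\eqref{t3}: the counterexamples}\label{neg}

Let $\omega$ be a weight in the closed fundamental chamber with stabilizer $W_I$.

\begin{lemma}\label{lemfail}
Let $d\in\bJ$ be a Duflo involution whose left cell $\cL$ satisfies
$\cL\cap\cL^{-1}=\{d,x\}$, with $l(x)>l(d)$. Let $W'$ be a standard parabolic subgroup
containing $x$. Then {\rm(Gr)} fails provided that:
\begin{enumerate}[$($a$)$]
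\item each right cell in $\bJ\cap W^{\p}$ meets $\cL$ in exactly one element;
\item some $\nu\in W\omega$ is dominant for $W'$ and is fixed by no left descent of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu=z^{-1}\omega$ with $z\in W^{\p}$. By (b), $z$ is the shortest element of
$W_IzW'$, and $x$ is the shortest element of $(W'\cap z^{-1}W_Iz)x$. Hence $zx\in W^{\p}$
and $l(zx)=l(z)+l(x)$. So $P^{\p}(zx)$ is a summand of $\theta_xP^{\p}(z)$, but not of
$\theta_dP^{\p}(z)$. Thus $\theta_x$ and $\theta_d$ have non-isomorphic restrictions. In
particular, $X\neq\varnothing$.

Right multiplication by $t_d$ or by $t_x$ kills $t_y$ for $y\notin\cL$. For
$y\in X\cap\cL$, we have $t_yt_d=t_y$ and, by (a), $t_yt_x=nt_y$ for an integer $n\geq0$.
Since $t_x^2=t_d+mt_x$ for an integer $m$, we get $n(n-m)=1$, so $n=1$. Hence the
non-isomorphic module functors ${-}\otimes\theta_x$ and ${-}\otimes\theta_d$ act in the same
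way on $\mathbb{C}X$, and $\bJ$ is not good.
\end{proof}

The counterexample can be written down. Let $\iota$ be the identity element of the ideal
of $\mathbb{Q}[W]$ spanned by the $[\theta_w]$ with $\ba(w)>a$. As in the proof of
Proposition~\ref{propGr}, the element $([\theta_x]-[\theta_d])(1-\iota)$ acts as zero.
Clearing denominators gives functors $\theta_x^{\oplus N}\oplus H$ and
$\theta_d^{\oplus N}\oplus H'$ with the same action, where $H$ and $H'$ involve only cells
of larger $\ba$-value. They are not isomorphic, by Theorem~\ref{thm2}.

{\em Types $B_n$, $C_n$ and $F_4$.} Let $s,s'\in S$ be joined by the double edge. Take
$d=s$, $x=ss's$ and $W'=\langle s,s'\rangle$. The cell $\bJ$ of $s$ consists of the
non-identity elements with a unique reduced expression. Its right and left cells are
determined by the first and the last letter, respectively. Thus
$\cL\cap\cL^{-1}=\{d,x\}$. If $r\in S$ is not conjugate to $s$, then the only element of
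$\bJ$ which begins with $r$ and ends with $s$ is the product along the path from $r$ to
$s$. So (a) holds whenever $I$ contains all simple reflections conjugate to $s$.

In types $B_n$ and $C_n$, let $s=s_0$ change the sign of the first coordinate, and let
$s_i$ swap coordinates $i$ and $i+1$. Suppose that $s_0\in I$ and that $I$ is neither $S$
nor $S\setminus\{s_{n-1}\}$. Then $\omega$ has at least two non-zero coordinates, and
moving them to the first two places gives (b). So (Gr) fails for all such $I$. This
includes the maximal parabolic subalgebras attached to the inner nodes. For instance, for
$\mathfrak{so}_7$ and $I=\{s_0,s_2\}$, we have $d=s_0$, $x=s_0s_1s_0$ and $z=s_1s_2$.

In type $F_4$, we use Bourbaki's conventions and take $s=s_3$, so that $W'$ acts on the
last two coordinates. Both $\omega_1=(1,1,0,0)$ and $\omega_2=(2,1,1,0)$ have a conjugate
ending in $(1,1)$, so the lemma applies. The other two nodes follow by the symmetry of the
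Coxeter diagram.

{\em Types $D_n$ and $E_n$.} Let $\p$ be maximal. Let $W'$ be the standard parabolic
subgroup of type $D_4$, with longest element $w_0'$. In the notation of
Subsection~\ref{D4}, for any numbering of the three outer nodes, put
\[
d:=s_2s_3cs_2s_3,\qquad x:=s_1cs_1w_0'.
\]
These are involutions in $\bJ_4$ of lengths $5$ and $9$, both with descent set
$\{s_2,s_3\}$. So they lie in the same left cell and in the same right cell. As an
involution in a parabolic subgroup of type $A_3$, the element $d$ is a Duflo involution.

Inside that subgroup, star operations lead from $d$ to $s_2cs_2$. So the module $[\cL]$ of
the left cell of $d$ in $W$ is the part of $\ba$-value $3$ of the module induced from the
sign module of type $A_2$. Let $\Lambda$ be the exterior square of the reflection module.
It occurs in this induced module, has $\ba$-value $3$, and is a non-special member of a
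family with three members, see \cite[Chapter~4]{Lu1}. Hence $[\cL]$ is the sum of $\Lambda$
and the special member, and $\cL\cap\cL^{-1}=\{d,x\}$. Since $I$ has corank one, $\Lambda$
has no $W_I$-invariants. So it does not occur in the module of any right cell in $W^{\p}$.
By Subsection~\ref{KL}, this gives (a).

Call $\omega$ {\em large} if it has a $W'$-dominant conjugate which is moved by two of the
three outer reflections. Then (b) holds for a suitable numbering. In type $D_n$, the weight
$\omega_j$ is large for $3\leq j\leq n-2$, since it has a conjugate ending in $(1,1,1,0)$
in the usual coordinates. Further, a weight is large if one of its conjugates restricts to
a large weight of a subdiagram containing $D_4$. We now use Bourbaki's numbering and write
$\sim$ for conjugacy. Each relation below is obtained by reflecting along the path from the
given node to an end node.
\begin{itemize}
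\item In $E_6$, we have $\omega_3\sim\omega_4-\omega_1$ and
$\omega_5\sim\omega_4-\omega_6$. Restriction to subdiagrams of type $D_5$ shows that
$\omega_3,\omega_4,\omega_5$ are large.
\item In $E_7$, we have $\omega_2\sim\omega_3-\omega_7$ and
$\omega_6\sim\omega_5-\omega_7$. Restriction to $E_6$ shows that $\omega_2,\dots,\omega_6$
are large.
\item In $E_8$, we have $\omega_1\sim\omega_2-\omega_8$ and
$\omega_7\sim\omega_6-\omega_8$. Restriction to $E_7$ shows that $\omega_1,\dots,\omega_7$
are large.
\end{itemize}
So (Gr) fails unless $\omega$ is minuscule or is the highest root.

\subsection{Proof of Theorem~\ref{thm1}\eqref{t3}: the remaining cases}\label{pos}

In type $A$ all families have one member, so Lemma~\ref{lemgood} gives (Gr) for every $\p$.
For maximal $\p$ in type $G_2$, and for $I=S\setminus\{s_{n-1}\}$ in types $B_n$ and $C_n$,
all elements of $W^{\p}$ have a unique reduced expression. So $W^{\p}$ meets only $\{e\}$
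and the top cell, and Lemma~\ref{lemgood} applies again.

{\em Types $D_n$ and $E_n$.} In type $D_n$, the constituents of
$\mathrm{Ind}_{W_I}^W\mathrm{triv}$ are labelled by the following pairs of partitions.
\begin{itemize}
\item For the vector weight: $\{(n),\varnothing\}$, $\{(n-1),(1)\}$ and
$\{(n-1,1),\varnothing\}$.
\item For a spin weight: $\{(n-k),(k)\}$ with $0\leq k\leq n/2$.
\item For the highest root: those for the vector weight, $\{(n-2),(2)\}$, and two further
ones, $\{(n-2,1),(1)\}$ and $\{(n-2,2),\varnothing\}$.
\end{itemize}
In type $E$, the decompositions, written by degrees, are $27=1+6+20$ and $56=1+7+27+21$ for
minuscule weights. For the highest roots, they are
\begin{gather*}
72=1+6+20+(15+30),\qquad 126=1+7+27+(35+56),\\ 240=1+8+35+(84+112).
\end{gather*}
By \cite[Chapter~4]{Lu1}, each of these constituents forms a family by itself, except for
the last two in the case of the highest root. Those two have $\ba$-value $3$, while the
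other constituents in that case have smaller $\ba$-value, so they belong to the top cell.
Hence (Gr) holds by Lemma~\ref{lemgood}.

{\em Types $B_n$ and $C_n$ with $I=S\setminus\{s_0\}$.} We may assume
$\g=\mathfrak{sp}_{2n}$. The induced module is the sum of the modules $((n-k),(k))$ for
$0\leq k\leq n$. Those with $k=0$ or $2k=n+1$ form families by themselves, of $\ba$-value
$k$. For $1\leq k\leq n/2$, the modules with indices $k$ and $n+1-k$ lie in a family with
three members, of $\ba$-value $k$. Fix such a $k$ and let $\bJ$ be the corresponding cell.

The set $X$ is a single right cell and $|X\cap X^{-1}|=2$. By Lemma~\ref{lemgood}, it
suffices to show that $\cK\neq\cC'$. Put $x:=s_0x'$, where $x':=s_2s_4\cdots s_{2k-2}$, so
that $\ba(x)=k$. We show that the restriction of $\theta_x$ is a sum of two non-zero
functors. This forces $x\in\bJ$, and then $\cK\neq\cC'$ by Proposition~\ref{propInd}.

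We use a splitting which goes back to Enright and Shelton \cite{ES}. On the $s_0$-wall,
parabolic Verma modules are labelled by decreasing sequences $(b_i)$ whose absolute values
are $0,1,\dots,n-1$ in some order. In Jantzen's sum formula \cite{Ja}, the terms for the
roots $2e_i$ and $e_i+e_j$ cancel when $b_i>0=b_j$. Every other term changes the signs of
two non-zero entries. So this category splits according to the parity of the number of
negative entries. Correspondingly, $\theta_{s_0}\cong\theta^+\oplus\theta^-$ on
$\cO_0^{\p}$, and $\theta_x\cong\theta_{x'}\theta^+\oplus\theta_{x'}\theta^-$.

Label the parabolic Verma modules in $\cO_0^{\p}$ by the signs
$\epsilon_1,\dots,\epsilon_n$ with which $1,\dots,n$ occur in the $\rho$-shifted highest
weight. Such a module is killed by $\theta^+$ or by $\theta^-$, according to the value of
$\epsilon_2\cdots\epsilon_n$. It is not killed by $\theta_x$ if
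$\epsilon_{2i}\neq\epsilon_{2i+1}$ for $1\leq i<k$. As $2k-1<n$, this condition leaves
$\epsilon_n$ free. Hence both summands of $\theta_x$ are non-zero. \qed

\subsection{Proof of Theorem~\ref{thm1}\eqref{t2}}

By Theorem~\ref{thm1}\eqref{t3}, property (Gr) fails for some maximal $\p$ outside types
$A_n$, $B_2$, $G_2$ and $D_4$. Type $A$ was treated in Subsection~\ref{pos}. Property (Gr)
holds trivially for $\p=\g$, and by \cite{BG} for $\p=\mathfrak{b}$. In types $B_2$, $G_2$
and $D_4$, it holds for all maximal $\p$.

There remains type $D_4$ with $|I|\in\{1,2\}$, where we must show that $\bJ_4$ is good. If
$I=\{s_i,c\}$, then $\bJ_4$ is the top cell. Up to symmetry, there are three other cases.
For each we choose a left cell $\cL$ and read off $X\cap\cL$ from Subsection~\ref{D4}:
\[
\begin{array}{c|c|l}
I&\cL&X\cap\cL\\ \hline
\{c\}&\cL_\sigma&\{\sigma,\ s_1s_2c\sigma,\ s_1s_3c\sigma,\ s_2s_3c\sigma,\ \sigma c\sigma\}\\
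\{s_1\}&\cL_\sigma w_0&\{\sigma,\ s_1c\sigma,\ s_1s_2c\sigma,\ s_1s_3c\sigma,\ \sigma c\sigma\}w_0\\
\{s_1,s_2\}&\cL_\sigma w_0&\{\sigma,\ s_1s_2c\sigma,\ \sigma c\sigma\}w_0
\end{array}
\]
Multiplication by $w_0$ preserves $\mu$. So each of these sets is connected, by
Lemma~\ref{lemgraph}(c). Each contains $\cL\cap\cL^{-1}$, and hence the Duflo involution of
$\cL$. By Proposition~\ref{propInd}, $\cK=\cC'$. Thus the Grothendieck ring of
$\End_{\cK}(\cM)$ is the asymptotic ring of $\bJ_4$, acting on the right.

In each case, one right cell in $X$ meets $\cL$ twice and another meets it once. Therefore
all three members of the family occur in the modules of the right cells in $X$. These
members correspond to the three simple modules of the asymptotic algebra of $\bJ_4$. So
this algebra acts faithfully on $\mathbb{C}X$, and $\bJ_4$ is good. \qed

\section{Further questions}\label{s6}

Proposition~\ref{propGr}(d) decides (Gr) for any given pair $(\g,\p)$ by a finite
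computation in the Hecke algebra. For non-maximal $\p$ we have not turned it into a closed
list, beyond Theorem~\ref{thm1}\eqref{t2} and the cases in types $B$ and $C$ found in
Subsection~\ref{neg}.

The functors in our counterexamples involve summands from different cells. We do not know
whether two non-isomorphic {\em indecomposable} projective functors on $\cO_0^{\p}$ can
induce the same operator on the Grothendieck group.

\end{document}
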